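# Aliasing in Pairs: Capacity Region of the Sampled Gaussian Multiple-Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**—Two users share a frequency-selective Gaussian channel to a receiver that samples below the Nyquist rate. We ask which rate pairs can be supported and which sampler supports them. For one user, the best sampler is known to remove all aliasing. For two users, we show that deliberate aliasing can multiply both rates by a factor arbitrarily close to two, even with perfect channel knowledge. We determine the capacity region over all linear samplers under spectral mask constraints. Its boundary is given by a matching problem on the frequency axis, and it is approached by filter banks that fold frequencies together in pairs. Under average power constraints, we obtain the exact region for stationary inputs, and for arbitrary inputs when the users occupy disjoint bands. In the remaining case, we determine it to within half a bit per sample per user. The converse rests on a determinant inequality for two commuting positive definite matrices. With three users, folding of any order is suboptimal.

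## I. Introduction

A wideband receiver is often limited by the speed of its analog-to-digital converter. For a single transmitter, Chen, Eldar and Goldsmith [1], [2] found the resulting capacity. Given $f_s$ samples per second, the receiver should keep the frequency set of measure $f_s$ with the largest signal-to-noise ratio (SNR) and filter out the rest, so that no aliasing occurs. An uplink receiver, however, serves several transmitters through one front end, and their best frequencies generally differ. The design of samplers for multiuser channels was left open in [1]. We address its two basic questions for two users: (1) which rate pairs are achievable at a given sampling rate; (2) whether the receiver should divide its samples among the frequencies that the users prefer or mix those frequencies, and if so how.

### A. Related Work

Filter banks and modulation banks were analyzed in [1], and a broad class of nonuniform samplers in [2]. In neither setting does aliasing increase capacity. Alias suppression is also optimal for lossy compression of a sampled Gaussian source [3]. Mixing is useful when the channel occupancy is unknown to the sampler [4]. The gain found here requires no such uncertainty.

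Without a sampling constraint, the capacity region of the frequency-selective Gaussian multiple-access channel (MAC) was found by Cheng and Verdú [5]. That problem is convex and separates over frequency. A sampling constraint is a rank constraint, which destroys both properties. Similar constraints arise in hybrid beamforming, where multiuser designs are obtained by heuristic or iterative methods, e.g. [6], [7]. We know of no earlier characterization of the capacity region of the sampled MAC.

Our determinant inequality extends the pairing structure found by Bloomfield and Watson [8] and Knott [9], who treated a matrix and its inverse with equal weights. Its proof follows a strategy from Huang's work on the Marcus–de Oliveira conjecture [10]. There, stationarity yields commuting matrices, these yield rotations that preserve the objective exactly, and the data are chosen so that all maximizers have the same gradient. The commuting matrices and rotations needed here are different, and we use no theorem of [10].

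### B. Contribution

- **Spectral masks.** We find the capacity region over all linear samplers (Theorem 1) and give a dual formula for its boundary (Theorem 2). Uniformly sampled filters with two passbands each are sufficient. The worst-case loss of alias-free sampling is exactly a factor of two (Proposition 1).
- **Average power.** We find the exact region for stationary inputs, and for unrestricted inputs on disjoint bands. For unrestricted inputs on overlapping bands, we prove only a half-bit approximation (Theorem 4).
- **Other models.** We obtain the sampled capacity of a channel with two possible states (Corollary 1), and show that the folding structure fails for three users (Proposition 2).

### C. Organization

Section II sets up the model. Sections III and IV treat mask and power constraints, and Section V treats the other models. The longer proofs are in the appendices. Logarithms are natural, $[x]^+=\max\{x,0\}$, and $|F|$ is the Lebesgue measure of $F$. The index $\iota$ ranges over $\{1,2,12\}$, where $12$ refers to the sum of the two users.

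## II. Preliminaries: The Sampled Multiple-Access Channel

### A. Capacity Definition

The received signal is
$$r(t)=h_1(t)*x_1(t)+h_2(t)*x_2(t)+\eta(t).$$
All signals are real, the inputs vanish outside $[0,T]$, and the channel is known to all terminals. The noise is stationary and Gaussian with positive spectral density. After whitening, we may take it to be white with unit density. Let $H_k(f)$ be the resulting frequency response of user $k$. We assume that $g_k:=|H_k|^2$ is bounded and integrable. The channel need not be bandlimited.

A *sampler of rate $f_s$* takes $m\le f_sT$ measurements
$$y[j]=\int r(t)\psi_j(t)\,dt,\qquad 1\le j\le m,$$
where the functions $\psi_j\in L^2(\mathbb R)$ are arbitrary but fixed in advance. This covers filter banks, modulation banks, and time-varying preprocessing followed by nonuniform sampling.

As in [1], we define capacity through mutual information. A nonnegative pair $(R_1,R_2)$ is *achievable* if, for all large $T$, some sampler and some independent admissible inputs satisfy
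$$TR_1\le I(x_1;\mathbf y|x_2),\quad TR_2\le I(x_2;\mathbf y|x_1),\quad T(R_1+R_2)\le I(x_1,x_2;\mathbf y).\tag{1}$$
The capacity region is the closure of the set of achievable pairs. We consider two notions of admissibility.

*1) Spectral masks:* A mask is a bounded even function $S_k\ge0$. We require
$$\mathbb E\langle x_k,\psi\rangle^2\le\int S_k(f)|\hat\psi(f)|^2df\qquad\text{for all }\psi\in L^2[0,T].$$
A segment of a stationary process with spectral density at most $S_k$ is admissible, but stationarity is not required. The capacity region is denoted by $\mathcal C(f_s,S)$, where $S=(S_1,S_2)$.

*2) Average power:* We require $\mathbb E\int x_k^2\,dt\le P_kT$, where $P_k>0$. The capacity region is denoted by $\mathcal C_{\rm pw}(f_s,P)$.

### B. Sampling Mechanisms

For an integer $M\ge1$, divide the frequency axis into the *cells*
$$\Big\{f:\ \frac{if_s}{2M}\le|f|<\frac{(i+1)f_s}{2M}\Big\},\qquad i=0,1,\dots$$
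A *pair-folding bank* has at most $M$ branches, each consisting of a filter followed by uniform sampling at rate $f_s/M$. Each filter equals $\sqrt\theta$ on one cell, $\sqrt{1-\theta}$ on another, and zero elsewhere. The weight $\theta\in[0,1]$ depends on the branch, and no cell is shared between branches. Sampling aliases the two cells onto each other.

The following object describes such banks as $M\to\infty$.

**Definition 1.** A *plan* is a measure $\pi$ on triples $(f,f',\theta)\in\mathbb R^2\times[0,1]$, of total mass at most $f_s$, such that the sum of its $f$-marginal and its $f'$-marginal is at most Lebesgue measure. It is *alias-free* if $\theta=1$ almost everywhere.

The first condition limits the number of samples. The second says that each frequency is used at most once.

## III. Capacity Region under Spectral Masks

### A. Main Results

Put $\gamma_k=g_kS_k$ and $\gamma_{12}=\gamma_1+\gamma_2$. For a plan $\pi$, define
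$$J_\iota(\pi)=\frac12\int\log\big(1+\theta\gamma_\iota(f)+(1-\theta)\gamma_\iota(f')\big)\,d\pi .$$
Let $\mathcal R(f_s,S)$ be the closure of the union, over all plans, of the pentagons
$$\{(R_1,R_2)\ge0:\ R_1\le J_1(\pi),\ R_2\le J_2(\pi),\ R_1+R_2\le J_{12}(\pi)\}.$$
This region is convex because the plans form a convex set on which each $J_\iota$ is linear.

**Theorem 1.** *For every $f_s>0$ and every pair of masks,*
$$\mathcal C(f_s,S)=\mathcal R(f_s,S).$$
*Every point of this region is a limit of rate pairs achieved by pair-folding banks with Gaussian inputs.*

To describe the boundary, take $\mu_1\ge\mu_2\ge0$; the other order is symmetric. With $\gamma=(\gamma_1,\gamma_2)$, set
$$\Phi(z_1,z_2)=\frac{\mu_1-\mu_2}{2}\log(1+z_1)+\frac{\mu_2}{2}\log(1+z_1+z_2),$$
$$W(f,f')=\max_{0\le\theta\le1}\Phi\big(\theta\gamma(f)+(1-\theta)\gamma(f')\big).\tag{2}$$

**Theorem 2.** *The largest weighted sum rate is*
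$$\max_{R\in\mathcal C(f_s,S)}(\mu_1R_1+\mu_2R_2)=\inf\Big\{\nu f_s+\int u(f)\,df\Big\},$$
*where the infimum is over constants $\nu\ge0$ and measurable functions $u\ge0$ such that*
$$\nu+u(f)+u(f')\ge W(f,f')\qquad\text{for all }f,f'.$$

Thus $\nu$ is the price of a sample and $u(f)$ is the price of frequency $f$. When $\gamma$ takes finitely many values, this is a finite linear program.

### B. Approximate Analysis

We first give a heuristic reduction, which Appendix B makes rigorous. Regard the channel as $n$ parallel frequency bins. A sampler is then an $n\times m$ matrix $V$ with orthonormal columns. Decoding user 1 last gives the weighted sum rate
$$\frac{\mu_1-\mu_2}{2}\log\det(V^*AV)+\frac{\mu_2}{2}\log\det(V^*BV),$$
where $A=I+\operatorname{diag}(\gamma_1)$ and $B=I+\operatorname{diag}(\gamma_{12})$.

Either determinant alone is maximized by selecting the $m$ largest diagonal entries, which is the principle behind [1]. When the two selections disagree, a compromise could in principle spread every sample over all bins. The following theorem shows that this is never needed.

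**Theorem 3.** *Let $A$ and $B$ be positive definite diagonal $n\times n$ matrices, let $\alpha,\beta\ge0$, and let $1\le m\le n$. The maximum of*
$$F(V)=\alpha\log\det(V^*AV)+\beta\log\det(V^*BV)$$
*over $V\in\mathbb C^{n\times m}$ with $V^*V=I$ is attained by a real matrix whose columns have pairwise disjoint supports, each of size at most two.*

*Proof:* See Appendix A. ∎

For $m=1$, this says only that a boundary point of a polygon lies on an edge. For $m>1$, the determinants couple the columns. The analogous statement for three determinants is false even if the supports may have any size (Section V-B).

### C. Proof Sketch

*1) The finite problem:* The stationarity equation singles out an orthonormal basis of an optimal subspace. Each basis vector splits into at most two parts, whose relative phase can be changed without changing either determinant. For generic data, all maximizers place the same energy on each coordinate. The parts therefore cannot overlap, and this forces each to occupy one coordinate.

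*2) Continuous time:* Up to an arbitrarily small error per unit time in trace norm, the received covariance operators are commuting matrices. The error bound does not depend on the sampler, so Theorem 3 turns any sampler into a plan. Conversely, any plan can be rounded to a pair-folding bank.

Appendix B gives the complete proofs of Theorems 1 and 2.

### D. Optimal Samplers

*1) Folding weights:* Suppose $\mu_1>0$. Write $a=1+\gamma_1(f)$ and $b=1+\gamma_{12}(f)$, and let $a',b'$ be the values at $f'$. If one frequency is at least as good in both quantities, it receives all the weight. If $a>a'$ and $b<b'$, differentiation of (2) shows that the best weight is
$$\theta=\Big(1-\frac{\mu_2}{\mu_1}\Big)\frac{b'}{b'-b}-\frac{\mu_2}{\mu_1}\,\frac{a'}{a-a'},$$
clipped to $[0,1]$.

*2) The value of aliasing:* Let $\mathcal R_0$ be the region generated by alias-free plans, and let
$$C_\iota=\max_{|F|=f_s}\frac12\int_F\log(1+\gamma_\iota)\,df.$$
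Moving all weight to the better frequency of each pair shows that $J_\iota(\pi)\le C_\iota$ for every plan. Hence aliasing improves neither the single-user capacities nor the sum capacity. Its benefit lies on the rest of the boundary.

**Proposition 1.** *(a) We have $\mathcal R_0\subseteq\mathcal C(f_s,S)\subseteq2\mathcal R_0$, and the constant $2$ cannot be reduced.*

*(b) Suppose $\gamma$ takes finitely many values. Then $\mathcal C(f_s,S)=\mathcal R_0$ if and only if, for each $k\in\{1,2\}$, some set attains both $C_k$ and $C_{12}$.*

*Proof:* (a) The convex set $\mathcal R_0$ contains $(C_1,0)$ and $(0,C_2)$, while $\mathcal C\subseteq[0,C_1]\times[0,C_2]$. Sharpness is shown in Section III-E.

(b) If the two sets exist, $\mathcal R_0$ contains both dominant corners of the outer pentagon defined by $C_1,C_2,C_{12}$, and so equals it.

Suppose instead that no set attains both $C_1$ and $C_{12}$. An alias-free plan selects an amount $n_c$ of each level set of $\gamma$, and we may assume $\sum_c n_c=f_s$. The resulting pairs $(J_1,J_{12})$ form a polygon with no point maximizing both coordinates. It therefore has an edge with a strictly positive outer normal $(\mu_1-\mu_2,\mu_2)$.

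Let $n$ and $n'$ be selections giving the endpoints of this edge. Keep $\min\{n,n'\}$ unaliased, and fold $[n-n']^+$ onto $[n'-n]^+$ with $\theta=1/2$. This is a plan. Since $\Phi$ is strictly concave, its weighted rate exceeds the common value of $n$ and $n'$, which is the alias-free maximum. The case of user 2 is symmetric. ∎

### E. Numerical Example

Let the users have flat SNRs $\sigma_1$ and $\sigma_2$ on disjoint bands, each of measure $f_s$. Then $\mathcal R_0$ is the triangle $R_1/C_1+R_2/C_2\le1$. Folding one band onto the other achieves
$$R_1=\frac{f_s}{2}\log(1+\theta\sigma_1),\qquad R_2=\frac{f_s}{2}\log\Big(1+\frac{(1-\theta)\sigma_2}{1+\theta\sigma_1}\Big).$$
For SNRs of 10 dB and 40 dB, the rates in bits per sample are as follows.

| $\theta$ | $R_1$ | $R_2$ with folding | Best alias-free $R_2$ at the same $R_1$ |
|---|---|---|---|
| 0.3 | 1.00 | 5.39 | 2.80 |
| 0.5 | 1.29 | 4.85 | 1.68 |
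| 0.8 | 1.58 | 3.90 | 0.56 |

The users do not interfere in the channel. The sampler superposes them, so that successive decoding can use each sample for both.

Now fix $\sigma_1$, put $1-\theta=1/\log\sigma_2$, and let $\sigma_2\to\infty$. Then $R_1/C_1\to1$ and $R_2/C_2\to1$, which proves the sharpness in Proposition 1(a).

## IV. Capacity Region under Average Power Constraints

### A. Main Results

Let $\mathcal R_{\rm pw}(f_s,P)$ be the closure of the union of $\mathcal R(f_s,S)$ over all masks with $\int S_k\le P_k$.

**Theorem 4.**

*(a) The region $\mathcal R_{\rm pw}(f_s,P)$ is convex. It is the capacity region when the inputs must be segments of fixed wide-sense stationary processes with bounded spectral densities and powers at most $P_1,P_2$.*

*(b) If $g_1g_2=0$ almost everywhere, then $\mathcal C_{\rm pw}(f_s,P)=\mathcal R_{\rm pw}(f_s,P)$.*

*(c) For arbitrary channels, let $\bar S$ be the pair of constant masks $\bar S_k=P_k/f_s$, and let $\delta=\frac{f_s}{2}\log2$. Then $\mathcal R(f_s,\bar S)\subseteq\mathcal C_{\rm pw}(f_s,P)$, and*
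$$(R_1,R_2)\in\mathcal C_{\rm pw}(f_s,P)\ \Longrightarrow\ \big([R_1-\delta]^+,[R_2-\delta]^+\big)\in\mathcal R(f_s,\bar S).$$

*Proof:* See Appendix C. ∎

### B. Discussion

Part (a) is the sampled counterpart of the region in [5]. Stationary inputs are natural when the terminals lack a common time reference; compare [11].

A transmitter locked to the sampling clock can also send one symbol coherently on both frequencies of a pair. This is how the constant masks in (c), whose integrals are infinite, are emulated with finite power. Part (b) shows that such synchronization is useless on disjoint bands. Part (c) shows that pair folding is always within half a bit per sample per user of the optimum.

## V. Unknown States and More Users

### A. A Channel with Two Possible States

Consider one transmitter with mask $S$. Its channel is either $H_1$ or $H_2$, and neither the transmitter nor the sampler knows which. Capacity is defined by the smaller of the two mutual informations.

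**Corollary 1.** *With $\gamma_k=g_kS$, the sampled capacity is $\sup_\pi\min\{J_1(\pi),J_2(\pi)\}$.*

*Proof:* In the converse of Appendix B, apply Theorem 3 to $I+D_1$ and $I+D_2$. This bounds capacity by $\sup_\pi(\alpha J_1+\beta J_2)$ for all $\alpha,\beta\ge0$ with $\alpha+\beta=1$. The set of pairs $(J_1,J_2)$ is convex and bounded, so the least of these bounds is the stated value. Achievability is as in Appendix B, with the projection $Q$ in the proof of Lemma 1 taken onto the sum of the ranges for the two states. ∎

### B. Three Users

A *folding bank* is defined like a pair-folding bank, except that a branch may combine any number of cells. Cells are still not shared. We take $M$ even, so that cells respect the bands below, and use the three-user version of (1).

Take three cells for $M=2$, each of measure $f_s/2$, and call them bands 1, 2, 3. User 1 has SNR $\sigma$ on bands 1 and 2. User 2 has SNR $\sigma^2$ on bands 2 and 3. User 3 has SNR $\sigma^3$ on bands 1 and 3. All other SNRs are zero.

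**Proposition 2.** *As $\sigma\to\infty$, all three users can simultaneously achieve $\frac{f_s}{2}\log\sigma-O(1)$. With folding banks, their common rate is at most $\frac{11}{12}\cdot\frac{f_s}{2}\log\sigma+O(1)$.*

*Proof:* Rates of filter banks are computed as in Appendix B-C. Use two branches, with gains $(1,0,1)$ and $(0,1,1)$ on the three bands. For a given set of users, let $w_i$ be one plus their total SNR on band $i$. By the Cauchy–Binet formula, the bound on their sum rate is
$$\frac{f_s}{4}\log\frac{w_1w_2+w_1w_3+w_2w_3}{3}.$$
If $k$ is the largest user in the set, this is at least $\frac{f_s}{4}\log(\sigma^{2k}/3)$. The set has at most $k$ members, which proves the first claim.

For a folding bank, add the bounds for the sets $\{1\}$, $\{1,2\}$ and $\{1,2,3\}$. The exponents of $\sigma$ in these three bounds are $(1,1,3)$ on band 1, $(1,2,2)$ on band 2, and $(0,2,3)$ on band 3. A branch meeting one band has total exponent at most 5, and any branch has total exponent at most 6. Thus a branch meeting $d$ bands contributes at most $4+d$. There are at most $M$ branches, and the bands contain $3M/2$ cells. Hence
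$$3R_1+2R_2+R_3\le\frac{11}{2}\cdot\frac{f_s}{2}\log\sigma+O(1).\qquad∎$$

## VI. Conclusions and Future Work

The structure of an optimal sampler depends on the number of users. One user calls for selecting frequencies. Two users call for folding them in pairs according to an optimal matching. Three users can require a frequency to feed several branches.

Two questions remain. The first is whether pair folding is exactly optimal under average power constraints with nonstationary inputs on overlapping bands. The second is to find the capacity region for three or more users.

## Appendix A: Proof of Theorem 3

### A. Generic Data

Write $A=\operatorname{diag}(a_i)$, $B=\operatorname{diag}(b_i)$ and $F^\star(a,b)=\max_VF(V)$. The matrices described in the theorem form a compact set. Both $F^\star$ and the maximum over this set are continuous in $(a,b,\alpha,\beta)$, so it suffices to treat a dense set of data.

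We may therefore assume that $\alpha,\beta>0$, that $\alpha+\beta=1$, and that the ratios $a_i/b_i$ are distinct. Since $F^\star$ is locally Lipschitz, Rademacher's theorem lets us also assume that it is differentiable at $(a,b)$.

Let $V$ be a maximizer, and put
$$X=\alpha(V^*AV)^{-1},\qquad Y=\beta(V^*BV)^{-1}.$$
On matrices of full column rank, $F(V)-\log\det(V^*V)$ depends only on the column space. So $V$ is an unconstrained maximizer of this function, and differentiation gives
$$AVX+BVY=V.\tag{3}$$
Multiply on the right by $V^*$ and take diagonal entries:
$$(VV^*)_{ii}=a_i\frac{\partial F}{\partial a_i}+b_i\frac{\partial F}{\partial b_i}.$$
For fixed $V$, the function $F$ lies below $F^\star$ and touches it at $(a,b)$, so their gradients agree there. Consequently,
$$\text{all maximizers have the same diagonal of }VV^*.\tag{4}$$

### B. A Distinguished Basis

Let $D=A+B$ and $N=X-Y$. Then (3) becomes
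$$AVN+DVY=V.\tag{5}$$
Multiply on the left by $V^*BD^{-1}$. With the Hermitian matrix $R=V^*ABD^{-1}V$, we get
$$RN+\beta I=V^*BD^{-1}V.\tag{6}$$
The right side is Hermitian, so $R$ and $N$ commute. Choose an orthonormal basis of common eigenvectors. By (6), these are also eigenvectors of $V^*BD^{-1}V$, and hence of $V^*AD^{-1}V=I-V^*BD^{-1}V$.

Fix one basis vector $\ell$ and put $v=V\ell$. We will show that $v$ has at most two nonzero coordinates. Let $\mathcal U$ be the orthogonal complement of $v$ in the column space of $V$, and define
$$\varphi=D^{-1}v,\qquad p=A\varphi,\qquad q=B\varphi .$$
Then $v=p+q$. The vectors $V^*p$, $V^*q$ and $V^*AB\varphi$ are multiples of $\ell$, so
$$p,\ q,\ AB\varphi\ \perp\ \mathcal U.\tag{7}$$

Put $x=\ell^*X\ell>0$ and $y=\ell^*Y\ell>0$, so that $N\ell=(x-y)\ell$. Applying (5) to $\ell$ and multiplying by $D^{-1}$ gives
$$\varphi=(x-y)p+VY\ell.$$
Since $VY\ell-yv\in\mathcal U$, it follows that
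$$\varphi-(xp+yq)\in\mathcal U.\tag{8}$$

### C. Two Commuting Schur Complements

Let $\mathcal Z=\operatorname{span}\{p,q\}$, with orthogonal projection $P_{\mathcal Z}$. By (7), $\mathcal Z\perp\mathcal U$. Compress $A$ to $\mathcal U\oplus\mathcal Z$, and let $\hat A$ be the Schur complement of the $\mathcal U$ block. It is a positive definite operator on $\mathcal Z$. Writing subscripts for compressions, it has two standard properties:

1. For a unit vector $z\in\mathcal Z$, we have $\det A_{\mathcal U\oplus\mathbb Cz}=(z^*\hat Az)\det A_{\mathcal U}$.
2. If $z\in\mathcal Z$, $u\in\mathcal U$ and $A(z+u)\perp\mathcal U$, then $\hat Az=P_{\mathcal Z}A(z+u)$.

Define $\hat B$ in the same way. Using (7) and (8), apply property 2 to $\varphi$ and $q$ for $A$, and to $\varphi$ and $p$ for $B$. This gives
$$\hat A(xp+yq)=p,\qquad \hat B(xp+yq)=q,\qquad \hat Aq=P_{\mathcal Z}AB\varphi=\hat Bp.\tag{9}$$
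Therefore
$$(x\hat A+y\hat B)p=\hat A(xp+yq)=p,\qquad (x\hat A+y\hat B)q=\hat B(xp+yq)=q.$$
As $p$ and $q$ span $\mathcal Z$,
$$x\hat A+y\hat B=I\quad\text{on }\mathcal Z.\tag{10}$$
The last identity in (9) also gives $(\hat A+\hat B)p=\hat Av$, that is,
$$p=(\hat A+\hat B)^{-1}\hat Av.\tag{11}$$

### D. Rotating the Phase

Write $v=\sum_jz_j$, where the $z_j$ are eigenvectors of $\hat A$ with distinct eigenvalues. There are one or two terms, since $\dim\mathcal Z\le2$. By (10), each is also an eigenvector of $\hat B$.

Suppose there are two terms. For real $t$, the vector $v_t=z_1+e^{\mathrm it}z_2$ has unit norm, and neither $v_t^*\hat Av_t$ nor $v_t^*\hat Bv_t$ depends on $t$. By property 1, every subspace $\mathcal U\oplus\mathbb Cv_t$ is a maximizer. Its projection is $P_{\mathcal U}+v_tv_t^*$. By (4), the modulus of each coordinate of $v_t$ is independent of $t$. Hence $z_1$ and $z_2$ have disjoint supports.

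In either case, (11) gives $p=\sum_j\kappa_jz_j$ for scalars $\kappa_j$. By definition, $p_i=a_iv_i/(a_i+b_i)$. Thus $a_i/(a_i+b_i)=\kappa_j$ throughout the support of $z_j$. These ratios are distinct, so each $z_j$ has exactly one nonzero coordinate.

We have found an orthonormal basis of the column space of $V$ whose vectors have supports of size at most two. The supports of two orthogonal vectors cannot meet in exactly one coordinate. Two basis vectors therefore have either disjoint supports or the same two-point support. In the latter case, replace them by the two coordinate vectors, which span the same plane. Finally, multiplying rows by phases makes the matrix real without changing $F$. ∎

## Appendix B: Proofs of Theorems 1 and 2

### A. Preliminaries

Only the span of the $\psi_j$ matters, so we take them orthonormal and view them as the columns of an isometry $V:\mathbb R^m\to L^2(\mathbb R)$. Let $\chi$ be multiplication by the indicator of $[0,T]$. A bounded function of frequency also denotes the corresponding convolution operator. For a positive operator $\Sigma$, put
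$$L(\Sigma)=\tfrac12\log\det(I+V^*\Sigma V).$$

Let $\|\cdot\|_{\rm F}$ and $\|\cdot\|_*$ be the Hilbert–Schmidt and trace norms. Differentiation along a segment and Hölder's inequality give, respectively,
$$|L(\Sigma)-L(\Sigma')|\le\tfrac12\|V^*(\Sigma-\Sigma')V\|_*\le\tfrac12\|\Sigma-\Sigma'\|_*,\tag{12}$$
$$\|XKX^*-YKY^*\|_*\le\|K\|\,\|X-Y\|_{\rm F}\,(\|X\|_{\rm F}+\|Y\|_{\rm F}).\tag{13}$$
The next two lemmas are proved in Appendix D.

**Lemma 1.** *Let $\Sigma_k=H_k\chi S_k\chi H_k^*$ and $\Sigma_{12}=\Sigma_1+\Sigma_2$. Under the mask constraints, the three mutual informations in (1) are at most $L(\Sigma_1)$, $L(\Sigma_2)$ and $L(\Sigma_{12})$. All three bounds are attained by admissible Gaussian inputs with expected energies at most $m\|S_k\|_\infty$.*

**Lemma 2.** *(a) If $\Omega(f)$ is bounded and square integrable, then*
$$\|\Omega\chi\|_{\rm F}=\|\chi\Omega\|_{\rm F}=\sqrt T\,\|\Omega\|_2,\qquad\|\Omega\chi-\chi\Omega\|_{\rm F}=o(\sqrt T).$$
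*(b) If $F=-F$ has finite positive measure, there is an orthogonal projection $E_F$ of rank $\lfloor T|F|\rfloor$, onto a space of signals bandlimited to $F$, such that $\|1_F\chi-E_F\|_{\rm F}=o(\sqrt T)$.*

Call a collection of functions *simple* if they are constant on each of finitely many disjoint symmetric sets $F_1,\dots,F_r$ of finite positive measure, and vanish on the remainder $F_0$. Frequencies in $F_c$ have *type* $c$. For simple SNRs, $J_\iota(\pi)$ depends only on the image of $\pi$ on $\{0,\dots,r\}^2\times[0,1]$. A measure on this set is the image of a plan exactly when the masses $\pi_{cc'}$ of the type pairs satisfy
$$\sum_{c,c'}\pi_{cc'}\le f_s,\qquad\sum_{c'}(\pi_{cc'}+\pi_{c'c})\le|F_c|\quad(c\ge1).\tag{14}$$
For sufficiency, spread type $c$ uniformly over $F_c$, and type 0 over a subset of $F_0$ of measure $2f_s$.

Fix $\epsilon>0$ and a nonnegative simple pair $\tilde\gamma$ with $\sum_k\|\gamma_k-\tilde\gamma_k\|_1\le\epsilon$. Let $\tilde J_\iota$ be the corresponding integrals. The marginal constraint gives
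$$|J_\iota(\pi)-\tilde J_\iota(\pi)|\le\epsilon/2\qquad\text{for every plan }\pi.\tag{15}$$
By Lemma 2(a) and (13), $\|\Sigma_k-\chi\gamma_k\chi\|_*=o(T)$. Splitting $\gamma_k-\tilde\gamma_k$ into positive and negative parts also gives $\|\chi(\gamma_k-\tilde\gamma_k)\chi\|_*\le T\|\gamma_k-\tilde\gamma_k\|_1$. Hence, uniformly over samplers,
$$|L(\Sigma_\iota)-L(\chi\tilde\gamma_\iota\chi)|\le\epsilon T/2+o(T).\tag{16}$$

### B. Converse

Let $R$ be achievable and let $\mu_1\ge\mu_2\ge0$. By Lemma 1,
$$T(\mu_1R_1+\mu_2R_2)\le(\mu_1-\mu_2)L(\Sigma_1)+\mu_2L(\Sigma_{12}).\tag{17}$$
Let $\tilde\gamma_{\iota,c}$ be the value of $\tilde\gamma_\iota$ on $F_c$, and define
$$D_\iota=\sum_{c\ge1}\tilde\gamma_{\iota,c}E_{F_c}.$$
Lemma 2(b) and (13) give $\|\chi\tilde\gamma_\iota\chi-D_\iota\|_*=o(T)$. Replacing $\Sigma_\iota$ by $D_\iota$ in (17) thus costs at most $\mu_1\epsilon T/2+o(T)$.

The projections $E_{F_c}$ are mutually orthogonal. Consider the finite-dimensional space spanned by their ranges and the range of $V$. Choose an orthonormal basis of each range of $E_{F_c}$, assign these vectors type $c$, and complete the basis with vectors of type 0. In this basis, $A=I+D_1$ and $B=I+D_{12}$ are diagonal.

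By Theorem 3, we can replace $V$ by $m$ columns with disjoint supports of size at most two, without decreasing $(\mu_1-\mu_2)L(D_1)+\mu_2L(D_{12})$. For a column with squared entries $\theta$ and $1-\theta$ on basis vectors of types $c$ and $c'$, place mass $1/T$ at $(c,c',\theta)$. For a column with one nonzero entry, use $(c,0,1)$.

Since $m\le f_sT$ and $\operatorname{rank}E_{F_c}\le T|F_c|$, this measure satisfies (14). The resulting plan has $T\tilde J_\iota(\pi)=L(D_\iota)$ for the new columns. Using (15), and letting $T\to\infty$ and then $\epsilon\to0$, we obtain
$$\mu_1R_1+\mu_2R_2\le\sup_\pi\big[(\mu_1-\mu_2)J_1(\pi)+\mu_2J_{12}(\pi)\big].\tag{18}$$

Because $J_1\le J_{12}\le J_1+J_2$, each pentagon contains $(J_1,J_{12}-J_1)$. The right side of (18) is therefore the support function of $\mathcal R(f_s,S)$. The case $\mu_2\ge\mu_1$ is symmetric. The region $\mathcal R(f_s,S)$ is closed, convex and downward closed in the nonnegative quadrant, so it contains $R$.

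### C. Achievability

Fix a plan $\pi$. Choose $\tilde\gamma$ so that $F_1,\dots,F_r$ are cells for some large $M_0$, which is possible because step functions are dense in $L^1$. For each pair of types, replace $\theta$ by its conditional mean $\theta_{cc'}$. By concavity, this decreases none of the $\tilde J_\iota$.

Let $M$ be a multiple of $M_0$. Assign $\lfloor M\pi_{cc'}/f_s\rfloor$ branches to the pair $(c,c')$, with weight $\theta_{cc'}$. By (14), there are at most $M$ branches, and there are enough cells of each type to give every branch two cells of its own. Sample each branch at the times $jM/f_s\in(0,T]$.

The columns of $V$ are translates of finitely many $L^2$ functions by these times. Hence $\|V-\chi V\|_{\rm F}^2=o(T)$, and (12) and (13) give
$$L(\chi\tilde\gamma_\iota\chi)=L(\tilde\gamma_\iota)+o(T).$$
The translates of a cell by multiples of $f_s/M$ tile the line. The integral of $e^{2\pi\mathrm ifjM/f_s}$ over a cell therefore vanishes for integers $j\ne0$. It follows that the normalized sampling functions are orthonormal and that $V^*\tilde\gamma_\iota V$ is diagonal, with entries
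$$\theta_{cc'}\tilde\gamma_{\iota,c}+(1-\theta_{cc'})\tilde\gamma_{\iota,c'}.$$
The loss from rounding the numbers of branches vanishes as $M\to\infty$. By (15) and (16), a sufficiently large $M$ gives
$$\liminf_{T\to\infty}\frac1TL(\Sigma_\iota)\ge J_\iota(\pi)-2\epsilon\qquad\text{for all three }\iota.$$
Lemma 1 completes the proof of Theorem 1. ∎

### D. The Dual Formula

Integrating the constraint on $(\nu,u)$ against a plan shows that $\nu f_s+\int u$ bounds the right side of (18).

For $\tilde\gamma$, that right side is the linear program $\max\sum\pi_{cc'}\tilde W_{cc'}$ over nonnegative masses satisfying (14). Linear programming duality supplies a feasible $(\nu,\tilde u)$ with the same value, where $\tilde u$ is constant on each type and zero on $F_0$. The function $\Phi$ is $\mu_1/2$-Lipschitz in the $\ell_1$ norm, so
$$u=\tilde u+\frac{\mu_1}{2}\sum_k|\gamma_k-\tilde\gamma_k|$$
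is feasible for $\gamma$. By (15), its cost exceeds the right side of (18) by at most $\mu_1\epsilon$. This proves Theorem 2. ∎

## Appendix C: Proof of Theorem 4

### A. Stationary Inputs

A stationary input obeys the mask given by its spectral density, and stationary Gaussian inputs attain the bounds of Lemma 1. Theorem 1 therefore identifies the region in (a). In particular, $\mathcal R_{\rm pw}\subseteq\mathcal C_{\rm pw}$.

For convexity, take masks $S,S'$, plans $\pi,\pi'$, and $t\in(0,1)$. Approximate $g,S,S'$ from below by nonnegative simple functions on common types, so that both SNR pairs change arbitrarily little in $L^1$. Split each $F_c$, $c\ge1$, into symmetric parts of relative measures $t$ and $1-t$. Use the first mask on the first parts and the second mask on the second parts.

The new masks meet the power constraints. Placing $t\pi$ on the first parts and $(1-t)\pi'$ on the second satisfies (14). By (15), the resulting integrals are at least $tJ_\iota(\pi)+(1-t)J_\iota(\pi')$, up to an arbitrarily small error.

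### B. Disjoint Bands

Let $K_k=\chi K_k\chi$ be the second-moment operator of $x_k$, so that $\operatorname{tr}K_k\le P_kT$. The Gaussian entropy bound gives (17) with $\Sigma_k=H_kK_kH_k^*$.

*Step 1: Bounding the inputs.* Put $P_0=P_1+P_2$ and $g_0=\max_k\|g_k\|_\infty$. Delete from each $K_k$ the eigenvalues exceeding a constant $\Lambda$. The deleted part of $\Sigma_\iota$ has rank at most $P_0T/\Lambda$ and trace at most $g_0P_0T$. Since $L$ is subadditive on positive operators, $L(\Sigma_\iota)$ decreases by at most
$$\frac{P_0T}{2\Lambda}\log(1+g_0\Lambda).\tag{19}$$
We may now assume $\|K_k\|\le\Lambda$.

*Step 2: Reduction to matrices.* Since $g_1g_2=0$, one all-pass filter removes the phases of both channels. Absorb it into $V$, so that $H_k=\sqrt{g_k}$. Choose simple $0\le\tilde g_k\le g_k$ with $\|\sqrt{g_k}-\sqrt{\tilde g_k}\|_2\le\epsilon$, and put
$$G_k=\sum_{c\ge1}\tilde g_{k,c}E_{F_c},\qquad D_k=G_k^{1/2}K_kG_k^{1/2}.$$
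Lemma 2 gives $\|H_k\chi-G_k^{1/2}\|_{\rm F}\le(\epsilon+o(1))\sqrt T$. By (13),
$$\|\Sigma_k-D_k\|_*\le2\Lambda\epsilon\|g_k\|_1^{1/2}T+o(T).\tag{20}$$
The ranges of $G_1$ and $G_2$ are orthogonal, so $D_1$ and $D_2$ commute.

*Step 3: Constructing masks.* On the range of $G_k$, list the eigenvalues $\lambda_{k,j}$ of $G_k$ and $d_{k,j}$ of $D_k$ in decreasing order. The rearrangement inequality for traces gives
$$\sum_j\frac{d_{k,j}}{\lambda_{k,j}}\le\operatorname{tr}(G_k^{-1}D_k)\le P_kT.$$
For each $(k,j)$, choose a symmetric frequency set of measure $1/T$ on which $\tilde g_k=\lambda_{k,j}$. These sets can be chosen disjoint because $\operatorname{rank}E_{F_c}\le T|F_c|$. Let $S_k=d_{k,j}/\lambda_{k,j}$ on the set for $(k,j)$, and let $S_k=0$ off the sets for user $k$. Then $\int S_k\le P_k$, and $g_kS_k\ge d_{k,j}$ on the set for $(k,j)$.

Apply Theorem 3 in a joint eigenbasis of $D_1$ and $D_2$, treating each of these sets as a type. As in Appendix B-B, we obtain a plan for these masks with
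$$(\mu_1-\mu_2)L(D_1)+\mu_2L(D_1+D_2)\le T\big[(\mu_1-\mu_2)J_1(\pi)+\mu_2J_{12}(\pi)\big].$$
The bracket is at most the support function of $\mathcal R_{\rm pw}$. After division by $T$, the errors (19) and (20) vanish when we let $T\to\infty$, then $\epsilon\to0$, then $\Lambda\to\infty$. Convexity of $\mathcal R_{\rm pw}$ proves (b).

### C. Arbitrary Channels

For the masks $\bar S$, the inputs in Lemma 1 have expected energies at most $mP_k/f_s\le P_kT$. This proves the inclusion in (c).

For the converse, put $B_k=V^*H_k\chi$. For a nonempty set $\mathcal K\subseteq\{1,2\}$, define
$$Z=I+\sum_{k\in\mathcal K}B_kK_kB_k^*,\qquad \bar Z=I+\sum_{k\in\mathcal K}\bar S_kB_kB_k^*.$$
Since $\bar Z\succeq\bar S_kB_kB_k^*$, we have $\|B_k^*\bar Z^{-1}B_k\|\le1/\bar S_k$. Hence
$$\operatorname{tr}(\bar Z^{-1}Z)\le m+|\mathcal K|f_sT.$$
The arithmetic–geometric mean inequality and $m\le f_sT$ give
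$$\log\det Z-\log\det\bar Z\le m\log\Big(1+\frac{|\mathcal K|f_sT}{m}\Big)\le f_sT\log(1+|\mathcal K|).$$

Thus the individual bounds in (1) exceed their values under the masks $\bar S$ by at most $\delta T$, and the sum bound by at most $2\delta T$. The pair $([R_1-\delta]^+,[R_2-\delta]^+)$ therefore satisfies all three mask bounds. When one coordinate is zero, this uses that the sum bound is at least each individual bound. By Lemma 1 and Theorem 1, the pair lies in $\mathcal R(f_s,\bar S)$. ∎

## Appendix D: Proofs of Auxiliary Lemmas

### A. Proof of Lemma 1

The sampled noise has covariance $I$. The mask constraint bounds the second-moment matrix of $V^*H_kx_k$ by $V^*\Sigma_kV$. The three bounds follow from independence and the maximum entropy property of the Gaussian distribution.

For equality, put $K=\chi S_k\chi$, and let $Q$ be the projection onto the range of $K^{1/2}H_k^*V$. Take $x_k$ to be centered Gaussian with covariance $K^{1/2}QK^{1/2}$. This operator is at most $K$, its trace is at most $m\|S_k\|_\infty$, and it gives $V^*H_kx_k$ the covariance $V^*\Sigma_kV$. ∎

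### B. Proof of Lemma 2

This is the standard concentration argument; compare [12]. Let $\omega$ be the inverse Fourier transform of $\Omega$. The norm identities follow by integrating the squared kernels. Similarly,
$$\|\Omega\chi-\chi\Omega\|_{\rm F}^2=2\int|\omega(t)|^2\min\{|t|,T\}\,dt,$$
which is $o(T)$ by dominated convergence.

For (b), let $Z=1_F\chi1_F$. Then $0\preceq Z\preceq I$ and $\operatorname{tr}Z=T|F|$. By (a),
$$\|1_F\chi-Z\|_{\rm F}=o(\sqrt T),\qquad\operatorname{tr}(Z-Z^2)=\|(I-1_F)\chi1_F\|_{\rm F}^2=o(T).$$
Rounding each eigenvalue of $Z$ to 0 or 1 changes $Z$ by at most $2\operatorname{tr}(Z-Z^2)$ in trace norm. The resulting projection has rank $T|F|+o(T)$. Add or remove $o(T)$ bandlimited directions to obtain $E_F$. Then $\|Z-E_F\|_{\rm F}^2\le\|Z-E_F\|_*=o(T)$. ∎
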